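\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Stable capillary hypersurfaces in hyperbolic space]
{Uniqueness of stable capillary hypersurfaces with constant higher order mean curvature in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact immersed hypersurfaces of $\Hy^{n+1}$ with constant $r$-th mean curvature which meet a totally geodesic or an equidistant hypersurface at a constant angle. We prove that the stable ones are totally umbilical when $n\geq 2r+1$, under the usual ellipticity condition if $r\geq2$. No assumption is made on the topology, the boundary or the contact angle. For $r=1$ this solves, in every dimension $n\geq3$, the two remaining cases of the classification of stable capillary hypersurfaces with umbilical support in space forms. For $n=2$ we obtain the conclusion only in genus zero. The proof combines the Newton transformations, G\aa rding's inequality and a trace formula for the index form.
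\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The classification of stable hypersurfaces with constant mean curvature starts with the theorems of Barbosa and do Carmo \cite{BdC} and of Barbosa, do Carmo and Eschenburg \cite{BdCE}: in a simply connected space form, the closed ones are geodesic spheres. Barbosa and Colares \cite{BC} extended this to higher order mean curvatures. The corresponding problem with boundary concerns capillary hypersurfaces, which meet a given support at a constant angle. When the support is totally umbilical, one expects every stable solution to be totally umbilical too.

For a geodesic sphere as support, this was studied by Ros and Vergasta \cite{RV} and by Ros and Souam \cite{RS}, and it was proved in all dimensions by Wang and Xia \cite{WX}. For a Euclidean hyperplane, partial results were given by Ainouz and Souam \cite{AS}, among others, and the general case is in \cite{So}. Guo, Wang and Xia \cite{GWX} settled the case of a horosphere. A notion of stability for capillary hypersurfaces with constant higher order mean curvature was introduced by Damasceno and Elbert \cite{DE}. Guo, Li and Xia \cite{GLX} gave a variational formulation and classified the stable solutions in a Euclidean half-space and in a horoball.

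Two kinds of umbilical support are missing from this list, both in hyperbolic space. Hence the following question arises.

\begin{quote}
\textit{Is every compact stable capillary hypersurface of $\Hy^{n+1}$ which is supported on a totally geodesic or an equidistant hypersurface totally umbilical?}
\end{quote}

Even for constant mean curvature, this question is recorded as open in the recent paper of Ma, Ma and Yang \cite{MMY}. Embedded drops lying on one side of the support can be treated by Alexandrov reflection, as in \cite{Wen}, so the difficulty lies with immersions. The proof in \cite{WX} takes the trace of the index form over a space of test functions given by Minkowski formulae. For the supports considered here, the invariant inner product on the analogous space is Lorentzian, and stability gives no sign to its trace.

Our main result is the following (Theorem~\ref{main}; see Sections~\ref{s2} and~\ref{s3} for the definitions).

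\begin{quote}
\textit{Let $n\geq 2r+1$, and let $\Sigma^n$ be a compact immersed capillary hypersurface of $\Hy^{n+1}$ with constant $r$-th mean curvature, supported on a totally geodesic or an equidistant hypersurface. If $r\geq2$, assume that $H_1,\dots,H_r$ are positive. If $\Sigma$ is stable, then it is totally umbilical.}
\end{quote}

In particular, the question has an affirmative answer for constant mean curvature in every dimension $n\geq3$ (Corollary~\ref{cmc}). We know of no earlier classification for these supports when $r\geq2$. The contact angle may differ from one boundary component to another, and $\Sigma$ is not required to stay on one side of the support.

The theorem does not cover all cases. For $n=2$ we prove the conclusion only when $\Sigma$ has genus zero (Theorem~\ref{surfaces}). Surfaces of positive genus, and the range $3\leq n\leq 2r$, are left open.

Our test functions depend on the choice of a geodesic orthogonal to the support. They are the normal components of the conformal gradient fields of the spheres of rotation around that axis. In Section~\ref{s5} we compute the trace of the index form on them, and we show by G\aa rding's inequality that it is negative unless $\Sigma$ is rotational. This is where the condition $n\geq2r+1$ appears. In Section~\ref{s6} we choose the axis so that all the test functions have mean zero, and in Section~\ref{s7} we treat the rotational case.

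Several of these ideas have a long history. Tracing a second variation over the conformal gradient fields of a sphere is due to Lawson and Simons \cite{LS}; see \cite{Le} for maps into spheres. Choosing a centre to meet orthogonality conditions goes back to Weinberger \cite{We} and Hersch \cite{He}, and a balancing argument gives the symmetry of constrained minimizers in the work of Mari\c{s} \cite{Ma}. The nodal arguments in Sections~\ref{s7} and~\ref{s8} follow the method of \cite{RS,AS}.

\section{Preliminaries}
\label{s2}

Let $n\geq2$. We regard $\Hy^{n+1}$ as the upper sheet of the hyperboloid $\g{x}{x}=-1$ in Minkowski space $\R^{n+2}_1$. Fix a unit spacelike vector $e$ and put $M=\Hy^{n+1}\cap e^\perp$, which is a copy of $\Hy^n$. Every point of $\Hy^{n+1}$ can be written uniquely as
\[
x=\cosh t\;p+\sinh t\;e,\qquad t\in\R,\quad p=\pi(x)\in M,
\]
and in these coordinates the metric is $dt^2+\cosh^2t\,\g{\,}{\,}_M$. The support is
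\[
S=\{t=t_0\}=\{x:\g{x}{e}=s\},\qquad s=\sinh t_0 .
\]
It is totally geodesic if $t_0=0$ and equidistant otherwise. All hypersurfaces of these two types arise in this way.

Let $x:\Sigma^n\to\Hy^{n+1}$ be a smooth immersion of a compact connected manifold with nonempty boundary, with a unit normal field $N$. Our shape operator is $A=dN$. We denote by $S_j$ the $j$-th elementary symmetric function of the principal curvatures, and by $H_j=S_j/\binom nj$ the $j$-th mean curvature. For a constant vector $b$ we write $x_b=\g{x}{b}$ and $N_b=\g{N}{b}$, so that
\begin{equation}
\label{dec}
b=b^\top+N_bN-x_bx
\end{equation}
with $b^\top$ tangent to $\Sigma$. Differentiating, we obtain
\begin{equation}
\label{grad}
\nabla x_b=b^\top,\qquad \nabla N_b=Ab^\top,\qquad \nabla_Xb^\top=x_bX-N_bAX .
\end{equation}

Let $1\leq r\leq n$. We say that $\Sigma$ is an \emph{$H_r$-capillary hypersurface supported on $S$} if the following conditions hold.
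\begin{enumerate}
\item $H_r$ is constant.
\item $x(\partial\Sigma)\subset S$, and $\g{N}{\partial_t}=\cos\theta$ along $\partial\Sigma$, where $\theta\in(0,\pi)$ is constant on each component of $\partial\Sigma$.
\item If $r\geq2$, then $H_1,\dots,H_r$ are positive on $\Sigma$.
\end{enumerate}
Condition (3) follows from (1) if $\Sigma$ has a point where all principal curvatures are positive \cite[Proposition 3.2]{BC}. For $r=1$ no sign condition is imposed.

Let $\mu$ be the outward unit conormal of $\partial\Sigma$, and write $\mu_b=\g{\mu}{b}$. Along $\partial\Sigma$ we have $e^\top=\mu_e\mu$, with $\mu_e\neq0$ by (2). The function $N_e=\cosh t_0\cos\theta$ is locally constant on $\partial\Sigma$. Hence \eqref{grad} shows that $A\mu=\kappa_\mu\mu$ for some function $\kappa_\mu$. We set
\begin{equation}
\label{q}
q=\frac{s-N_e\,\kappa_\mu}{\mu_e}.
\end{equation}
When $\Sigma$ lies in $\{t\geq t_0\}$, this is the familiar coefficient
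$q=\cot\theta\,\kappa_\mu-\tanh t_0/\sin\theta$.

\section{The Newton transformations and the index form}
\label{s3}

The Newton transformations are given by $P_0=I$ and $P_j=S_jI-AP_{j-1}$. They are self-adjoint and commute with $A$. In a space form they are divergence free, and $\tr(P_{j-1}\nabla_XA)=X(S_j)$; see \cite{Re,Ro}. From now on $\Sigma$ is $H_r$-capillary and we write
\[
P=P_{r-1},\qquad Lf=\dv(P\nabla f)=\tr(P\nabla^2f),\qquad
J=L+\tr(PA^2)-\tr P .
\]

Let $\Gamma_r$ be the cone of self-adjoint endomorphisms of an $n$-dimensional Euclidean space for which $S_1,\dots,S_r$ are positive. We use the following classical facts \cite{Ga,CNS}. If $A\in\Gamma_r$, then $P_{r-1}$, which is the gradient of $S_r$ at $A$, is positive definite, and
\begin{equation}
\label{garding}
\tr(P_{r-1}B)\geq0\qquad\text{for every }B\in\overline{\Gamma_r}.
\end{equation}
For $r=1$ we have $P=I$, and both statements hold with no condition on $A$. Thus $L$ is always elliptic, and by compactness there is $\lambda>0$ with
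\begin{equation}
\label{lambda}
P\geq\lambda I\qquad\text{on }\Sigma .
\end{equation}

\begin{lemma}
\label{algebra}
Let $n\geq2r+1$. Let $B_0$ be a self-adjoint endomorphism of $T_z\Sigma$ with eigenvalues $-1$, $0$ and $1$, the last one with multiplicity $n-2$. Then $\tr(PB_0)\geq0$.
\end{lemma}

\begin{proof}
For $1\leq j\leq r$ we have $2j\leq n-1$, and so
\[
S_j(B_0)=\binom{n-2}{j}-\binom{n-2}{j-1}\geq0 .
\]
Now $S_j(B_0+\varepsilon I)$ is a combination, with positive coefficients, of the terms $\varepsilon^{j-i}S_i(B_0)$, $0\leq i\leq j$. It follows that $B_0+\varepsilon I\in\Gamma_r$ for all $\varepsilon>0$, and \eqref{garding} applies.
\end{proof}

The \emph{index form} of $\Sigma$ is the symmetric bilinear form on $H^1(\Sigma)$ given by
\[
Q(f,g)=\int_\Sigma\Big(\g{P\nabla f}{\nabla g}-\big(\tr(PA^2)-\tr P\big)fg\Big)
-\int_{\partial\Sigma}q\,\g{P\mu}{\mu}fg .
\]
We write $Q(f)=Q(f,f)$. The hypersurface is \emph{stable} if
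\begin{equation}
\label{stable}
Q(f)\geq0\qquad\text{whenever}\qquad\int_\Sigma f=0 .
\end{equation}
For $r=1$ this is the usual volume preserving stability \cite{RS,WX}, and for $r\geq2$ it is the notion studied in \cite{DE,GLX}.

Since $Q$ is continuous on $H^1(\Sigma)$, it makes no difference whether \eqref{stable} is required for smooth or for $H^1$ functions. Nor does it matter if one tests only with smooth functions satisfying $\partial_\mu f=qf$. Indeed, let $\delta$ be the distance to $\partial\Sigma$, let $\chi$ be a cutoff function equal to $1$ near $0$, and let $\phi$ be a smooth extension of $\partial_\mu f-qf$. Then $f+\delta\chi(\delta/\varepsilon)\phi$ satisfies this boundary condition and tends to $f$ in $H^1$. Its mean can be corrected by a small function supported in the interior.

\begin{lemma}
\label{minimizer}
Let $\Sigma$ be stable, and let $g\in H^1(\Sigma)$ satisfy $\int_\Sigma g=0$ and $Q(g)=0$. Then $g$ is smooth in the interior of $\Sigma$, and $Jg$ is constant there.
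\end{lemma}

\begin{proof}
The form $Q$ is nonnegative on the functions of mean zero, so $Q(g,\phi)=0$ for every such $\phi$. Hence $Q(g,\phi)$ is a constant multiple of $\int_\Sigma\phi$ for all $\phi\in H^1(\Sigma)$. The claim follows from elliptic regularity.
\end{proof}

\section{The operator $L$ acting on the Killing functions}
\label{s4}

For $b,c\in e^\perp$, the vector field $K_{bc}=x_bc-x_cb$ is a Killing field of $\Hy^{n+1}$ tangent to the level sets of $t$. Its normal component along $\Sigma$ is
\[
k_{bc}=x_bN_c-x_cN_b .
\]
The next lemma is well known. We include the proof in order to fix the signs.

\begin{lemma}
\label{killing}
For $b,c\in e^\perp$ we have $Jk_{bc}=0$ on $\Sigma$ and $\partial_\mu k_{bc}=qk_{bc}$ on $\partial\Sigma$. Consequently, $Q(k_{bc},f)=0$ for every $f\in H^1(\Sigma)$.
\end{lemma}

\begin{proof}
From \eqref{grad}, the Codazzi equation and the constancy of $S_r$ we get
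\[
Lx_b=\tr P\;x_b-\tr(PA)N_b,\qquad LN_b=\tr(PA)\,x_b-\tr(PA^2)N_b .
\]
Since $PA$ is self-adjoint, the gradient terms in $Lk_{bc}$ cancel. This leaves $Lk_{bc}=(\tr P-\tr(PA^2))k_{bc}$, that is, $Jk_{bc}=0$.

By \eqref{grad} we also have
\begin{equation}
\label{gradk}
\nabla k_{bc}=N_cb^\top-N_bc^\top+x_bAc^\top-x_cAb^\top .
\end{equation}
Along $\partial\Sigma$, the inner product of \eqref{dec} with $e$ gives $\mu_e\mu_b=sx_b-N_eN_b$, and likewise for $c$. Therefore
\[
\mu_e\,\partial_\mu k_{bc}
=\mu_e(N_c\mu_b-N_b\mu_c)+\kappa_\mu\mu_e(x_b\mu_c-x_c\mu_b)
=(s-N_e\kappa_\mu)k_{bc}.
\]
The last assertion follows by integration by parts, because $\mu$ is an eigenvector of $P$.
\end{proof}

\section{A trace formula for the index form}
\label{s5}

Fix a point $a\in M$. The space $E=\{a,e\}^\perp=T_aM$ is Euclidean of dimension $n$. Let $y$ and $\nu$ be the orthogonal projections of $x$ and $N$ onto $E$, and put
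\[
\rho=|y|=\cosh t\,\sinh d(a,\pi(x)),
\]
where $d$ is the distance in $M$. The set $\{\rho=0\}$ in $\Hy^{n+1}$ is the geodesic $\pi^{-1}(a)$, which we call the \emph{axis}. Since $n\geq2$, the open set $\Sigma_*=\{\rho>0\}$ has full measure in $\Sigma$. On it we define
\[
\omega=\frac{y}{\rho},\qquad f=\rho\,\big(\nu-\g{\nu}{\omega}\omega\big),\qquad
w=|\nu|^2-\g{\nu}{\omega}^2=\frac{|f|^2}{\rho^2}.
\]
Observe that $\omega$ is the unit vector at $a$ pointing towards $\pi(x)$. The function $w$ is the squared length of the component of $N$ tangent to the spheres of rotation around the axis, so $0\leq w\leq1$.

Let $b_1,\dots,b_n$ be an orthonormal basis of $E$. We write $f_i$ and $\omega_i$ for the components of $f$ and $\omega$, and $K_{ij}$, $k_{ij}$ for $K_{b_ib_j}$, $k_{b_ib_j}$. Then
\begin{equation}
\label{fi}
f_i=\sum_j\omega_jk_{ji}=\g{X_i}{N},\qquad X_i=\rho\,(b_i-\omega_i\omega).
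\end{equation}
The field $X_i$ is a Lipschitz function of $y$, with value zero at $y=0$. Hence $f_i$ extends to a Lipschitz function on $\Sigma$.

\begin{proposition}
\label{trace}
If $n\geq2r+1$, then for every $a\in M$
\[
\sum_{i=1}^nQ(f_i)\leq-\lambda\int_\Sigma w^2 ,
\]
where $\lambda>0$ is the constant in \eqref{lambda}.
\end{proposition}

\begin{proof}
Consider the map $\kk=y\wedge\nu:\Sigma\to\Lambda^2E$, whose components are the $k_{ij}$ with $i<j$. On $\Sigma_*$ we have $\kk=\omega\wedge f$ with $f\perp\omega$, so that $|\kk|=|f|$. By Lemma~\ref{killing}, $Q(k_{ij})=0$. When we subtract $\sum_{i<j}Q(k_{ij})$ from $\sum_iQ(f_i)$, the terms of order zero cancel, both in the interior and on the boundary. Thus
\begin{equation}
\label{difference}
\sum_iQ(f_i)=\int_\Sigma\Big(\sum_i\g{P\nabla f_i}{\nabla f_i}
-\sum_{i<j}\g{P\nabla k_{ij}}{\nabla k_{ij}}\Big).
\end{equation}

Let $z\in\Sigma_*$ and $u\in T_z\Sigma$, and let a prime denote the derivative in the direction $u$. We have $\kk'=\omega'\wedge f+\omega\wedge f'$. The two summands are orthogonal, because $\omega'$ and $f$ are both orthogonal to $\omega$. Using $\g{f'}{\omega}=-\g{f}{\omega'}$, we find
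\begin{equation}
\label{norms}
|\kk'|^2=|f'|^2+|f|^2|\omega'|^2-2\g{f}{\omega'}^2 .
\end{equation}
Choose an orthonormal basis $v_1,\dots,v_{n-1}$ of $E\cap\omega(z)^\perp$ such that $f(z)=\rho\sqrt w\,v_1$. Then $\omega'=\rho^{-1}\sum_j\g{u}{v_j}v_j$, and \eqref{norms} becomes
\[
|f'|^2-|\kk'|^2=w\Big(\g{u}{v_1}^2-\sum_{j=2}^{n-1}\g{u}{v_j}^2\Big).
\]
Let $u$ run over an orthonormal basis of eigenvectors of $P$, and add these identities with the corresponding eigenvalues as weights. We conclude that the integrand in \eqref{difference} equals $-w\tr(PB)$ at $z$, where
\[
B=\sum_{j=2}^{n-1}v_j^\top\otimes v_j^\top-v_1^\top\otimes v_1^\top .
\]

Every $v_j$ is orthogonal to $x(z)$. Moreover, $\g{v_1}{N}=\sqrt w$ and $\g{v_j}{N}=0$ for $j\geq2$. Hence $v_2,\dots,v_{n-1}$ are orthonormal vectors tangent to $\Sigma$, and $v_1^\top=\sqrt{1-w}\;v$ for a unit tangent vector $v$ orthogonal to them. It follows that $B=B_0+w\,v\otimes v$, with $B_0$ as in Lemma~\ref{algebra}. Therefore $\tr(PB)\geq w\g{Pv}{v}\geq\lambda w$, which proves the proposition.
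\end{proof}

When $r=1$ the computation gives the identity
\[
\sum_iQ(f_i)=-\int_\Sigma w\,(n-3+w),
\]
whose sign is reversed for $n=2$.

\section{The choice of the axis}
\label{s6}

To apply Proposition~\ref{trace} we need a point $a$ for which every $f_i$ has mean zero. We begin with an integral formula. Let
\[
\Lambda(t)=\int_{t_0}^t\cosh^n\sigma\,d\sigma,\qquad
d\mm=\frac{\Lambda(t)}{\cosh^nt}\,\g{N}{\partial_t}\,d\Sigma,\qquad V=\mm(\Sigma).
\]
Thus $\mm$ is a finite signed measure on $\Sigma$, and $V$ is the algebraic volume enclosed by $\Sigma$ and $S$.

\begin{lemma}
\label{flux}
Let $X$ be a smooth vector field on $M$, lifted to $\Hy^{n+1}=\R\times M$. Then
\begin{equation}
\label{fluxeq}
\int_\Sigma\g{X}{N}=\int_\Sigma(\dv_MX)\circ\pi\;d\mm .
\end{equation}
In particular, $\int_\Sigma k_{bc}=0$ for all $b,c\in e^\perp$. Moreover, for every $a\in M$,
\begin{equation}
\label{mean}
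\int_\Sigma f=-(n-1)\int_\Sigma\omega\,d\mm .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be the volume form of $M$, so that $\Omega=d\Lambda\wedge\eta$ is the volume form of $\Hy^{n+1}$. Orient $\Sigma$ by $\iota_N\Omega$. Then $\eta$ restricts to $\cosh^{-n}t\,\g{N}{\partial_t}\,d\Sigma$ on $\Sigma$, and
\[
\iota_X\Omega=-d\Lambda\wedge\iota_X\eta=-d(\Lambda\,\iota_X\eta)+\Lambda\,(\dv_MX)\,\eta .
\]
Since $\Lambda=0$ on $\partial\Sigma$, Stokes' theorem gives \eqref{fluxeq}. The fields $K_{bc}$ are lifts of Killing fields of $M$, whence $\int_\Sigma k_{bc}=0$.

In geodesic polar coordinates of $M$ centred at $a$, the field $X_i$ in \eqref{fi} is the lift of the gradient of $\omega_i$ on the unit sphere of $E$. It is tangent to the geodesic spheres around $a$, and its divergence is $-(n-1)\omega_i$. Apply \eqref{fluxeq} to $X_i$ multiplied by a radial cutoff function vanishing near $a$. The derivative of the cutoff does not contribute, and \eqref{mean} follows by dominated convergence.
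\end{proof}

\begin{lemma}
\label{volume}
If $n\geq2r+1$ and $\Sigma$ is stable, then $V\neq0$.
\end{lemma}

\begin{proof}
Suppose that $V=0$. Fix $z\in\partial\Sigma$ and let $o=\pi(x(z))$. At $z$ we can write $N=\cos\theta\,\partial_t+N^h$, where $N^h\in T_oM$ has length $\sin\theta>0$. Choose a unit vector $u\in T_oM$ orthogonal to $N^h$, and apply the construction of Section~\ref{s5} to the points
\[
a=\cosh R\;o+\sinh R\;u,\qquad R\to\infty .
\]
The vector $N^h$ lies in $E$ and is orthogonal to $y(z)$, while the projection of $\partial_t$ onto $E$ is parallel to $y(z)$. Hence
\begin{equation}
\label{wz}
w(z)=\sin^2\theta\qquad\text{for all }R>0 .
\end{equation}

Let $\mathcal B$ be a closed geodesic ball of $\Hy^{n+1}$ containing $x(\Sigma)$. In what follows $R$ is large and $C$ denotes positive constants independent of $R$. Regarding $\rho$ and $\omega$ as functions on $\mathcal B$, we have
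\[
C^{-1}e^R\leq\rho\leq Ce^R,\qquad |d\rho|\leq Ce^R,\qquad |d\omega|\leq C/\rho\leq Ce^{-R}.
\]
Therefore, with $\omega^0=\omega(z)$,
\begin{equation}
\label{omega}
\|\omega-\omega^0\|_{C^1(\Sigma)}\leq Ce^{-R}.
\end{equation}
We also have $|K_{ij}|\leq\rho$. The Killing fields of $\Hy^{n+1}$ form a finite dimensional space, on which the $C^0$ and $C^1$ norms over $\mathcal B$ are equivalent. Thus
\begin{equation}
\label{kbound}
\|k_{ij}\|_{C^1(\Sigma)}\leq Ce^R .
\end{equation}

Consider the functions
\[
g_i=f_i-\sum_j\omega^0_jk_{ji}=\sum_j(\omega_j-\omega_j^0)k_{ji}.
\]
By \eqref{omega} and \eqref{kbound} they are bounded in $C^1(\Sigma)$, and by Lemma~\ref{killing} we have $Q(g_i)=Q(f_i)$. Lemma~\ref{flux} and the assumption $V=0$ give
\[
\int_\Sigma g_i=-(n-1)\int_\Sigma(\omega_i-\omega_i^0)\,d\mm=O(e^{-R}).
\]
Applying \eqref{stable} to $g_i$ minus its mean value, we get $Q(f_i)\geq-Ce^{-R}$. Proposition~\ref{trace} now yields $\int_\Sigma w^2\leq Ce^{-R}$.

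On the other hand, the estimates above show that $w=|\kk|^2/\rho^2$ is bounded in $C^1(\Sigma)$. By \eqref{wz}, $\int_\Sigma w^2$ is then bounded below by a positive constant. This is a contradiction for large $R$.
\end{proof}

\begin{proposition}
\label{symmetry}
If $n\geq2r+1$ and $\Sigma$ is stable, then there is a point $a\in M$ for which $y\wedge\nu\equiv0$ on $\Sigma$.
\end{proposition}

\begin{proof}
Define $D:M\to\R$ by
\[
D(a)=\int_\Sigma d(a,\pi(x))\,d\mm .
\]
The integrand is $1$-Lipschitz in $a$. At a given point $a$ it is differentiable, with gradient $-\omega$, for almost every point of $\Sigma$. By dominated convergence, $D$ is differentiable and
\[
\nabla D(a)=-\int_\Sigma\omega\,d\mm .
\]
For a fixed $o\in M$, the triangle inequality shows that $D(a)-V\,d(a,o)$ is bounded. Since $V\neq0$ by Lemma~\ref{volume}, the function $VD$ tends to $+\infty$ at infinity, and so it attains its minimum at some $a\in M$.

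For this point, \eqref{mean} says that every $f_i$ has mean zero. Stability and Proposition~\ref{trace} give
\[
0\leq\sum_iQ(f_i)\leq-\lambda\int_\Sigma w^2 .
\]
Hence $w\equiv0$ on $\Sigma_*$, and $y\wedge\nu\equiv0$ on $\Sigma$.
\end{proof}

\section{Umbilicity of stable capillary hypersurfaces}
\label{s7}

It remains to study the rotational case. No restriction on $n$ and $r$ is needed for this step.

\begin{proposition}
\label{rotational}
Let $\Sigma$ be a stable $H_r$-capillary hypersurface supported on $S$, and assume that $y\wedge\nu\equiv0$ for some $a\in M$. Then $\Sigma$ is totally umbilical.
\end{proposition}

\begin{proof}
On $\Sigma_*$ we can write $\nu=\kappa y$ for a smooth function $\kappa$. Let $z\in\Sigma_*$ and $v\in E\cap\omega(z)^\perp$. The vector $v$ is tangent to $\Sigma$ at $z$. Since $k_{bc}\equiv0$ for $b,c\in E$, formula \eqref{gradk} with $b=\omega(z)$ and $c=v$ gives $Av=\kappa v$. Thus $\kappa$ is a principal curvature on an $(n-1)$-dimensional space of directions. Let $u_0$ be a unit tangent vector orthogonal to that space, and let $\kappa_0$ be the corresponding principal curvature. Differentiating $\nu=\kappa y$ and $\rho=|y|$, we obtain
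\begin{equation}
\label{profile}
v(\kappa)=v(\rho)=0,\qquad \rho\,u_0(\kappa)=(\kappa_0-\kappa)\,u_0(\rho).
\end{equation}

\emph{Step 1: $\Sigma$ meets the axis.} Suppose that $\Sigma_*=\Sigma$. For $b\in E$ we have
\[
k_{ab}=h\,\g{\omega}{b},\qquad h=\rho\,(\kappa x_a-N_a).
\]
The fields $K_{ab}$ and $K_{bc}$, with $b,c\in E$, span the orthogonal complement of $\partial_t$ at each point. Hence $h$ vanishes exactly where $N=\pm\partial_t$, that is, at the critical points of $t|_\Sigma$. None of these lies on $\partial\Sigma$. Since $t$ is constant on $\partial\Sigma$, at least one lies in the interior.

Let $g_b=|h|\g{\omega}{b}$. This function is Lipschitz, and the pair $(g_b,\nabla g_b)$ agrees almost everywhere with $\pm(k_{ab},\nabla k_{ab})$. Thus $Q(g_b)=Q(k_{ab})=0$.

We claim that $g_b$ has mean zero. We may assume that $|b|=1$; let $c\in E$ be a unit vector orthogonal to $b$. The field $K_{bc}$ is tangent to $\Sigma$ and to $\partial\Sigma$, and it is a Killing field of $\Sigma$. By \eqref{grad} and \eqref{profile}, the functions $x_a$, $N_a$, $\kappa$ and $\rho$ are constant along its flow, and hence so is $h$. Since $K_{bc}\g{\omega}{c}=\g{\omega}{b}$, we get $g_b=K_{bc}(g_c)$. The divergence theorem now gives $\int_\Sigma g_b=0$.

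By Lemma~\ref{minimizer}, $g_b$ is smooth in the interior and $Jg_b$ is constant. The constant is zero, because $g_b=\pm k_{ab}$ near each boundary point. Let $z$ be a zero of $h$ and take $b=\omega(z)$. Then $g_b\geq0$ near $z$ and $g_b(z)=0$. By the strong maximum principle, $g_b$ vanishes near $z$, and so does $h$. The zero set of $h$ is therefore open, closed and nonempty. As it does not meet $\partial\Sigma$, this contradicts the connectedness of $\Sigma$.

\emph{Step 2: a first integral.} On $\Sigma_*$, the definition of $H_r$ reads
\begin{equation}
\label{Hr}
nH_r=n\kappa^r+r\kappa^{r-1}(\kappa_0-\kappa).
\end{equation}
Together with \eqref{profile}, this shows that $F=\rho^n(\kappa^r-H_r)$ is locally constant on $\Sigma_*$. By Step 1 and the connectedness of $\Sigma$, the closure of each component of $\Sigma_*$ contains a point where $\rho=0$. Since $\kappa$ is bounded, it follows that $F\equiv0$.

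Thus $\kappa^r=H_r$, and \eqref{Hr} becomes $\kappa^{r-1}(\kappa_0-\kappa)=0$. If $r\geq2$, then $H_r>0$ and $\kappa\neq0$. So for every $r$ we have $\kappa_0=\kappa$ on the dense set $\Sigma_*$, and $\Sigma$ is totally umbilical.
\end{proof}

Propositions~\ref{symmetry} and~\ref{rotational} together give our main result.

\begin{theorem}
\label{main}
Let $r\geq1$ and $n\geq2r+1$. Let $S\subset\Hy^{n+1}$ be a totally geodesic or an equidistant hypersurface. Then every stable $H_r$-capillary hypersurface supported on $S$ is totally umbilical.
\end{theorem}

For $r=1$ the definition of Section~\ref{s2} involves no sign condition, and we obtain the following.

\begin{corollary}
\label{cmc}
Let $n\geq3$. Let $\Sigma^n$ be a compact connected two-sided immersed hypersurface of $\Hy^{n+1}$ with constant mean curvature, which meets a totally geodesic or an equidistant hypersurface at a constant angle $\theta\in(0,\pi)$ along its boundary. If $\Sigma$ is stable, then it is totally umbilical.
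\end{corollary}

\section{Surfaces of genus zero}
\label{s8}

Proposition~\ref{trace} is not available when $n=2$. In genus zero it can be replaced by a count of nodal domains, as in \cite{RS,AS}.

\begin{theorem}
\label{surfaces}
Let $r\in\{1,2\}$, and let $S\subset\Hy^3$ be a totally geodesic or an equidistant surface. Then every stable $H_r$-capillary surface of genus zero supported on $S$ is totally umbilical.
\end{theorem}

\begin{proof}
Let $z$ be an interior critical point of $t|_\Sigma$, and take $a=\pi(x(z))$. Both $y$ and $\nu$ vanish at $z$, so $k=k_{12}$ vanishes there together with its gradient. By Proposition~\ref{rotational}, it is enough to prove that $k\equiv0$.

Suppose otherwise. Since $Jk=0$, the theorem of Hartman and Wintner \cite{HW} shows that, in suitable coordinates centred at $z$, the leading term of $k$ is a nonzero homogeneous harmonic polynomial, here of degree at least two. Hence there are four short arcs issuing from $z$ on which $k$ is, in cyclic order, positive, negative, positive and negative. If the sets $\{k>0\}$ and $\{k<0\}$ were both connected, we could complete these arcs to two closed curves in the interior of $\Sigma$ which meet only at $z$ and cross there. This is impossible in genus zero. Thus $\{k\neq0\}$ has at least three components $U_1$, $U_2$, $U_3$.

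For $i=1,2$, let $k_i$ equal $k$ on $U_i$ and zero elsewhere. These functions are Lipschitz. By Lemma~\ref{killing}, $Q(k_i)=Q(k,k_i)=0$, and clearly $Q(k_1,k_2)=0$. Some nontrivial linear combination $g$ of $k_1$ and $k_2$ has mean zero, and it satisfies $Q(g)=0$. By Lemma~\ref{minimizer}, $Jg$ is constant. Since $g$ vanishes on $U_3$, the constant is zero, and unique continuation gives $g\equiv0$. This contradiction completes the proof.
\end{proof}

\end{document}
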